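\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\smax}{\sigma_{\max}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Length spectrum rigidity of spheres of revolution]
{A Short Proof of Length Spectrum Rigidity\\
for Spheres of Revolution with One Equator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D25, 37J35, 37C27}

\begin{abstract}
Abbondandolo and Mazzucchelli proved that the marked length spectrum of an
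$S^1$-symmetric metric on the two-sphere with one equator determines the geodesic
flow away from the equator, and also across it under assumptions on the curvature.
We give a short self-contained proof of this theorem and of their characterization
of isospectral metrics. One explicit conjugacy serves in all cases. We show that it
is always a homeomorphism between the whole unit tangent bundles, which settles a
question left open in their paper. An appendix gives a brief argument for
recovering a function from its tangent lines.
\end{abstract}

\maketitle

\section{Introduction}

How much of a geodesic flow can be recovered from the lengths of its closed orbits?
On a closed surface of negative curvature, Otal~\cite{ota} and Croke~\cite{cro}
showed that these lengths, marked by free homotopy classes, recover the metric
itself. On the two-sphere, Zoll metrics rule out such a statement
(see~\cite[Chapter~4]{bes}), but one can still hope to recover the flow up to
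conjugacy. Abbondandolo and Mazzucchelli~\cite{am} recently achieved this for
spheres of revolution with one equator. The purpose of this paper is to give a
simpler proof of their theorem, which also yields a stronger conclusion.

We adopt their setting. Let $S^1=\R/2\pi\Z$ act on $S^2$ by rotations about the
vertical axis. An \emph{equator} of an invariant metric is an invariant unoriented
closed geodesic, and a \emph{meridian} is a geodesic through the poles. Let $\GG$ be
the class of smooth invariant metrics with exactly one equator. Closed geodesics are
understood to be traversed once. One which is neither the equator nor a meridian has
\emph{type} $(p,q)$ if it goes $p$ times around the axis and crosses the equator
$2q$ times; the positive integers $p$ and $q$ are coprime. The \emph{marked length
spectrum} of $g\in\GG$ consists of the length of the equator and, for each $(p,q)$,
the set $\mathcal{L}_g(p,q)$ of lengths of closed geodesics of that type. Neither
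multiplicities nor the length of the meridians are recorded. Metrics for which these
data agree are called \emph{isospectral}.

We write $\phi_g^t$ for the geodesic flow on the unit tangent bundle $T^1_gS^2$,
$\alpha_g$ for the Hilbert contact form, and $\Gamma_g\subset T^1_gS^2$ for the set
of vectors tangent to the equator.

\begin{maintheorem}\label{thmA}
If the smooth (resp.\ analytic) metrics $g_1,g_2\in\GG$ are isospectral, then there
is an $S^1$-equivariant homeomorphism
\[
h\colon T^1_{g_1}S^2\to T^1_{g_2}S^2,\qquad
h\circ\phi^t_{g_1}=\phi^t_{g_2}\circ h\quad\forall t\in\R,
\]
which restricts to a smooth (resp.\ analytic) diffeomorphism from
$T^1_{g_1}S^2\setminus\Gamma_{g_1}$ onto $T^1_{g_2}S^2\setminus\Gamma_{g_2}$
satisfying $h^*\alpha_{g_2}=\alpha_{g_1}$. Moreover:
\begin{enumerate}[$(i)$]
\item If $g_1$ has positive curvature along its equator, then so does $g_2$, and $h$
is a smooth (resp.\ analytic) diffeomorphism on all of $T^1_{g_1}S^2$.
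\item The curvatures of $g_1$ and $g_2$ vanish to the same order, finite or
infinite, at the equators.
\end{enumerate}
\end{maintheorem}

This contains~\cite[Theorem~A]{am}. In that paper, the conjugacy is extended
continuously over $\Gamma_{g_1}$ when the order in~(ii) is finite or, more generally,
when both curvatures are non-negative near the equators. The authors raise the
possibility that some of the remaining isospectral pairs admit no continuous
conjugacy. Theorem~\ref{thmA} shows that there are no such pairs. By contrast, the
positivity assumption in~(i) cannot be dropped, see~\cite[Section~11]{am}.

In geodesic polar coordinates centered at the south pole, a metric in $\GG$ reads
$\dd\sigma^2+r(\sigma)^2\dd\theta^2$, where $r\colon[0,m]\to[0,+\infty)$ is its
\emph{profile function}. Along the way we also obtain the second theorem
of~\cite{am}, from which the description of isospectral classes is deduced there.

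\begin{maintheorem}\label{thmB}
Two metrics in $\GG$, with profile functions $r_1$ and $r_2$, are isospectral if and
only if the intervals $\{r_1\geq\rho\}$ and $\{r_2\geq\rho\}$ have equal length for
every $\rho\geq0$.
\end{maintheorem}

Several of our ingredients are known. The action function of Section~\ref{s:action}
is classical, see~\cite{cdv} and~\cite[Section~1]{zel}, and is closely related to the
generating function of~\cite{abhs,am}. Zelditch~\cite{zel} discusses how it encodes
the flow and the even part of the metric, for analytic metrics with a non-degenerate
equator. The idea of reading the marked length spectrum as a set of tangent lines is
taken from~\cite{am}. Our use of moments is the familiar Mellin transform approach to
Abel's integral equation. The coordinate $x$ in Section~\ref{s:regular} is the one
traditionally used for Zoll metrics of revolution~\cite[Chapter~4]{bes}.
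Formula~\eqref{e:average} is the standard solution of the cohomological equation for
a periodic flow~\cite{cus,av}, a version of which also appears
in~\cite[Appendix~B]{am}.

\medskip
\noindent\textbf{Proof ideas and organization of the paper.}
Sections~\ref{s:general} and~\ref{s:action} set up the geodesic equations and the
action function $I$. In Section~\ref{s:mls}, we show that isospectral metrics have
the same action function, and deduce Theorem~\ref{thmB} and statement~(ii). This
relies on a lemma about tangent lines, proved in Appendix~\ref{s:app}. The lemma is
formulated so that nothing needs to be known about the derivatives of $I$ at the
equator or at the meridians.

The conjugacy is built in Section~\ref{s:away}, and the main simplification lies in
its choice. In~\cite{am}, geodesics are matched where they cross the equator. The
resulting map need not be $C^2$ at $\Gamma_{g_1}$ even in positive curvature
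(see~\cite[Example~7.1]{am}). Statement~(i) is therefore proved there with a second
conjugacy, which comes from a classification of invariant contact forms based on
symplectic normal forms, Poincar\'e's linearization theorem and Moser's method. We
match geodesics at their \emph{southernmost points} instead. In
Section~\ref{s:regular}, the regularity of this map is read off from an explicit
formula. In Section~\ref{s:continuous}, its continuity for arbitrary metrics follows
from the fact that geodesics have unit speed.

No result of~\cite{am} is used in the proofs. Besides calculus and basic Riemannian
geometry, we only need Weierstrass's approximation theorem and Sard's theorem in one
variable.

\section{Geodesic flows on $S^1$-symmetric spheres}\label{s:general}

From now on, \emph{regular} means smooth or analytic, according to the class of the
metrics. We drop the subscript $g$, and replace the subscript $g_j$ by $j$.

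Let $g=\dd\sigma^2+r(\sigma)^2\dd\theta^2$ belong to $\GG$. Here
$\sigma\in[0,m]$ is the distance from the south pole $S$, and $S^1$ acts by
translating the longitude $\theta$. The profile $r$ extends to a regular odd function
of period $2m$, with $r'(0)=1=-r'(m)$. Since there is only one equator, $r$ has a
single critical point $\smax$ in $[0,m]$, where it attains its maximum $\rmax$. The
equator has length $2\pi\rmax$, the meridians are closed of length $2m$, and the
curvature is $-r''/r$.

The lifted $S^1$-action on $T^1S^2$, which we denote by a dot, is free and commutes
with $\phi^t$. Both the action and the flow preserve the contact form
$\alpha_v=g(v,\dd\pi\,\cdot)$, where $\pi$ is the footpoint projection. Away from the
poles, we give the coordinates $(\sigma,\theta,\beta)$ to the unit vector
$\sin\beta\,\partial_\sigma+r^{-1}\cos\beta\,\partial_\theta$. The geodesic equations
are
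\begin{equation}\label{e:ode}
\dot\sigma=\sin\beta,\qquad
\dot\beta=\frac{r'(\sigma)}{r(\sigma)}\cos\beta,\qquad
\dot\theta=\frac{C}{r(\sigma)^2},\qquad\text{where } C:=r(\sigma)\cos\beta .
\end{equation}
Clairaut's function $C$ is the value of $\alpha$ on the generator of the action. It
is constant along orbits, and it vanishes exactly on the vectors tangent to
meridians. Setting $J:=(-\rmax,\rmax)$, we have $T^1S^2\setminus\Gamma=C^{-1}(J)$.

Let $c\in J\setminus\{0\}$. In the $(\sigma,\beta)$-cylinder, the set $\{C=c\}$
consists of two arcs $\sin\beta=\pm\sqrt{1-c^2/r^2}$ over the interval
$\{r\geq|c|\}$, joined at their ends. This circle contains no rest point of the first
two equations in~\eqref{e:ode}, so it is one periodic orbit of these equations. Let
$T(c)$ be its minimal period, and let $\Theta(c)\in\R$ be the increment of $\theta$
during one period. Since $T$ is the return time to the transversal
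$\{\sin\beta=0,\ \sigma<\smax\}$, the functions $T$ and $\Theta$ are smooth on
$J\setminus\{0\}$ by the implicit function theorem. Using $\sigma$ as a parameter on
the two arcs, we get
\begin{equation}\label{e:Theta}
\Theta(c)=2\int_{\{r>|c|\}}\frac{c\,\dd\sigma}{r^2\sqrt{1-c^2/r^2}} .
\end{equation}
Here and below, integrals in $\sigma$ are over subsets of $[0,m]$.

\section{The action function}\label{s:action}

The \emph{action function} of $g$ is
\begin{equation}\label{e:I}
I\colon[-\rmax,\rmax]\to\R,\qquad
I(c):=2\int_{\{r>|c|\}}\sqrt{1-c^2/r^2}\,\dd\sigma .
\end{equation}
It is even, positive on $J$, and continuous by dominated convergence. Moreover,
$I(0)=2m$ and $I(\pm\rmax)=0$.

\begin{Lemma}\label{l:action}
The function $I$ is smooth on $J\setminus\{0\}$, where
\begin{equation}\label{e:legendre}
\Theta(c)=-I'(c),\qquad T(c)=I(c)-cI'(c).
\end{equation}
Along any orbit with $C=c\in J\setminus\{0\}$, a continuous real lift of the
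longitude satisfies
\begin{equation}\label{e:drift}
0\leq t-c\,\bigl(\theta(t)-\theta(0)\bigr)\leq I(c)\qquad\forall t\in[0,T(c)].
\end{equation}
For every integer $k\geq1$,
\begin{equation}\label{e:moments}
\int_0^{\rmax}c^{k-1}I(c)\,\dd c=\kappa_k\int_0^m r^k\,\dd\sigma,\qquad
\text{where } \kappa_k:=2\int_0^1u^{k-1}\sqrt{1-u^2}\,\dd u>0 .
\end{equation}
\end{Lemma}

\begin{proof}
For $c>0$, exchanging the order of integration in~\eqref{e:Theta} gives
$\int_c^{\rmax}\Theta=I(c)$. As $\Theta$ is smooth and odd, $I$ is smooth on
$J\setminus\{0\}$ and $I'=-\Theta$. By~\eqref{e:ode}, we have
$1-c\,\dot\theta=\sin^2\beta$, and so
\[
t-c\,\bigl(\theta(t)-\theta(0)\bigr)=\int_0^t\sin^2\beta(u)\,\dd u .
\]
The right-hand side is non-decreasing in $t$, and for $t=T(c)$ it equals
$\oint\sin\beta\,\dd\sigma=I(c)$. This proves~\eqref{e:drift} and the identity
$T-c\,\Theta=I$. Finally, \eqref{e:moments} follows by exchanging the order of
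integration and substituting $c=r(\sigma)u$.
\end{proof}

\section{The marked length spectrum and proof of Theorem~\ref{thmB}}\label{s:mls}

Apart from the equator and the meridians, every geodesic can be oriented so that
$C=c\in(0,\rmax)$. It closes up exactly when $\Theta(c)=2\pi p/q$ for some coprime
positive integers $p$ and $q$, and it then has type $(p,q)$ and length $qT(c)$.
By~\eqref{e:legendre}, the tangent line to the graph of $I$ at $c$ is
$\xi\mapsto T(c)-\Theta(c)\xi$. Therefore
\begin{equation}\label{e:dictionary}
\ell\in\mathcal{L}_g(p,q)\iff
\xi\mapsto\frac{\ell-2\pi p\,\xi}{q}\ \text{ is tangent to the graph of }
I|_{(0,\rmax)} .
\end{equation}
Since $I'<0$ on $(0,\rmax)$, all tangent lines with slope in $2\pi\Q$ arise in this
way.

Let $\mu$ be the push-forward by $r$ of the Lebesgue measure on $[0,m]$. The length
of $\{r\geq\rho\}$ is $\mu([\rho,+\infty))$, so Theorem~\ref{thmB} is the equivalence
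of (a) and (c) below.

\begin{Proposition}\label{p:equiv}
For $g_1,g_2\in\GG$, the following are equivalent:
\begin{enumerate}[$(a)$]
\item $g_1$ and $g_2$ are isospectral;
\item $I_1$ and $I_2$ have the same domain and coincide;
\item $\mu_1=\mu_2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The measure $\mu$ determines $\rmax$, which is the maximum of its support, and it
determines $I$ by~\eqref{e:I}. Thus (c) implies (b). By~\eqref{e:dictionary}, (b)
implies (a).

Assume (a). The two metrics have the same $\rmax$, and by~\eqref{e:dictionary} the
graphs of $I_1$ and $I_2$ over $(0,\rmax)$ have the same tangent lines with slope in
$2\pi\Q$. By Lemma~\ref{l:tangent}, on $[0,\rmax]$ these functions are either equal
or both affine. Since they vanish at $\rmax$, in either case $I_1=\lambda I_2$ for
some $\lambda>0$. By~\eqref{e:moments} and $I_j(0)=2m_j$, the measures $\mu_1$ and
$\lambda\mu_2$ give the same integral to every polynomial. Hence
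$\mu_1=\lambda\mu_2$ by Weierstrass's theorem. Finally, $r_j'(0)=1=-r_j'(m_j)$
implies that $\mu_j([0,\rho])/\rho\to2$ as $\rho\downarrow0$, so $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}\,$(ii)$]
Let $n\in\{2,3,\dots,\infty\}$ be the order of vanishing of $\rmax-r$ at $\smax$. The
curvature $-r''/r$ vanishes there to order $n-2$. For $s>0$, the integral
\[
\int_0^m(\rmax-r)^{-s}\,\dd\sigma=\int(\rmax-\rho)^{-s}\,\dd\mu(\rho)
\]
is finite if and only if $s<1/n$, with $1/\infty=0$. So $\mu$ determines $n$, and
Proposition~\ref{p:equiv} applies.
\end{proof}

The curvature along the equator is positive exactly when $n=2$. The first assertion
of Theorem~\ref{thmA}\,(i) is thus proved as well.

\section{The conjugacy away from the equator}\label{s:away}

Let $\gamma$ be the unit speed meridian with $\gamma(0)=S$ which leaves $S$ at
longitude $0$. Let $\nu$ be the unit normal field along $\gamma$ such that, in the
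coordinates $(\sigma,\theta,\beta)$,
\[
\nu(s)=(s,0,0)\quad\text{for } 0<s<m,\qquad
\nu(s)=(-s,\pi,\pi)\quad\text{for } -m<s<0 .
\]
Then $C(\nu(s))=r(s)$, and $r\colon(-\smax,\smax)\to J$ is a regular diffeomorphism.
Hence
\[
v_c:=\nu(s),\qquad\text{where } |s|<\smax \text{ and } r(s)=c,
\]
is a regular curve parametrized by $c\in J$, with $C(v_c)=c$. The geodesic with
initial velocity $v_c$ starts at one of its southernmost points. We set $T(0):=2m$
and $\Theta(0):=0$; no continuity of $T$ or $\Theta$ at $0$ is claimed or needed.

\begin{Lemma}\label{l:Xi}
The map
\[
\Xi\colon S^1\times\R\times J\to T^1S^2\setminus\Gamma,\qquad
\Xi(\vartheta,t,c):=\vartheta\cdot\phi^t(v_c),
\]
is a surjective regular local diffeomorphism, and
$\Xi^*\alpha=\dd t+c\,\dd\vartheta$. Its fibers are the sets
\[
\bigl\{\bigl(\vartheta-k\Theta(c),\,t+kT(c),\,c\bigr)\mid k\in\Z\bigr\}.
\]
\end{Lemma}

\begin{proof}
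We have $\alpha(\partial_t\Xi)=1$ and $\alpha(\partial_\vartheta\Xi)=C\circ\Xi=c$. By
the invariance of $\alpha$, and since $\nu$ is orthogonal to $\gamma$, we also have
$\alpha(\partial_c\Xi)=\alpha(\partial_cv_c)=0$. So
$\Xi^*\alpha=\dd t+c\,\dd\vartheta$. In particular $\Xi^*(\alpha\wedge\dd\alpha)$
never vanishes, and $\Xi$ is a local diffeomorphism.

Every orbit in $C^{-1}(c)$ meets the circle $S^1\cdot v_c$. The orbit of $v_c$ does
so precisely at the times in $T(c)\Z$, and $\phi^{T(c)}(v_c)=\Theta(c)\cdot v_c$. For
$c\neq0$, these facts were established in Section~\ref{s:general}. For $c=0$, they
hold because $S^1\cdot v_0$ is the fiber over $S$ and meridians are simple closed
curves of length $2m$. As the action is free, the remaining assertions follow.
\end{proof}

For the rest of the proof of Theorem~\ref{thmA}, let $g_1$ and $g_2$ be isospectral.
By Proposition~\ref{p:equiv} and~\eqref{e:legendre}, they share $\rmax$, $m$, $I$,
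$T$ and $\Theta$. Thus $\Xi_1$ and $\Xi_2$ have the same domain and the same fibers,
and the formula
\begin{equation}\label{e:h}
h\circ\Xi_1=\Xi_2
\end{equation}
defines a bijection $h\colon T^1_1S^2\setminus\Gamma_1\to T^1_2S^2\setminus\Gamma_2$.
By Lemma~\ref{l:Xi}, it is a regular diffeomorphism with $h^*\alpha_2=\alpha_1$. We
extend it to $\Gamma_1$ by
\[
h(\sigma_{\max,1},\theta,\beta):=(\sigma_{\max,2},\theta,\beta),\qquad
\beta\in\{0,\pi\}.
\]
Since the equators have equal length, the extended map is an $S^1$-equivariant
bijection which conjugates the flows and satisfies $C_2\circ h=C_1$. Exchanging $g_1$
and $g_2$ replaces $h$ by $h^{-1}$. It remains to study $h$ near $\Gamma_1$.

\section{Regularity at the equator}\label{s:regular}

In this section we finish the proof of Theorem~\ref{thmA}\,(i). Consider first one
metric with $r''(\smax)<0$. By Taylor's formula,
$\rmax^2-r(\sigma)^2=(\sigma-\smax)^2E(\sigma)$ with $E$ regular and positive. Set
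\[
x:=(\smax-\sigma)\sqrt{E(\sigma)},\qquad y:=r(\sigma)\sin\beta,\qquad z:=x+iy .
\]
We have $x'(\smax)<0$, and $xx'=-rr'$ shows that $x'<0$ at the other points of
$(0,m)$ too. So $x\colon(0,m)\to J$ is a regular diffeomorphism. Consequently, on
either of the sets $\{C>0\}$ and $\{C<0\}$, the pair $(z,\theta)$ is a regular
diffeomorphism onto $D\times S^1$, where $D:=\{z\in\mathbb{C}\mid|z|<\rmax\}$. We fix
one of the two signs. In these coordinates,
\[
C=\pm\sqrt{\rmax^2-|z|^2},
\]
and the corresponding component of $\Gamma$ is $\{0\}\times S^1$.

Define positive regular functions of $x\in J$ by $G:=-r/x'$ and $B:=G/r^2$.
From~\eqref{e:ode} we find $\dot x=x'\sin\beta=-y/G$ and $\dot y=r'=x/G$, that is,
\[
\dot z=\frac{iz}{G(x)},\qquad \dot\theta=\frac{C\,B(x)}{G(x)} .
\]
So $z$ moves on a circle, and we can integrate with respect to its argument. For
$0\leq\rho<\rmax$, $c=\pm\sqrt{\rmax^2-\rho^2}$ and $s\in\R$, this gives
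\begin{equation}\label{e:flow}
\phi^{\,t}(\rho,\theta)=(\rho e^{is},\theta+c\,b),\quad\text{where}\quad
t=\int_0^sG(\rho\cos u)\,\dd u,\quad b=\int_0^sB(\rho\cos u)\,\dd u .
\end{equation}
If $\rho>0$ and $s=2\pi$, then $t=T(c)$ and $c\,b=\Theta(c)$.

Now use these coordinates for both $g_1$ and $g_2$, and let $t_j(\rho,s)$ and
$b_j(\rho,s)$ be the integrals in~\eqref{e:flow} for $g_j$. For $\rho>0$, the circle
$\{\rho\}\times S^1$ is $S^1\cdot v_c$, and the longitude of $v_c$ is the same for
the two metrics. Hence $h(\rho,\theta)=(\rho,\theta)$, and this is true for $\rho=0$
by definition. Since $h$ is a conjugacy, for $z=\rho e^{is}$ we obtain
\begin{equation}\label{e:formula}
h(z,\theta)=h\bigl(\phi_1^{t_1}(\rho,\theta-c\,b_1)\bigr)
=\phi_2^{t_1}(\rho,\theta-c\,b_1)
=\phi_2^{t_1-t_2}\bigl(z,\theta+c\,(b_2-b_1)\bigr).
\end{equation}

We claim that $t_1-t_2$ and $b_2-b_1$ are regular functions of $z\in D$. Each of them
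has the form
\[
F(\rho,s)=\int_0^sf(\rho\cos u)\,\dd u
\]
with $f$ regular on $J$. Because the two metrics share $T$ and $\Theta$, we have
$F(\rho,2\pi)=0$ for $\rho>0$, and by continuity for $\rho=0$. Thus $F(\rho,\cdot)$
is $2\pi$-periodic. It is also odd, so its mean is zero. Integration by parts then
gives
\begin{equation}\label{e:average}
F(\rho,s)=\frac1{2\pi}\int_0^{2\pi}u\,\partial_sF(\rho,s+u)\,\dd u
=\frac1{2\pi}\int_0^{2\pi}u\,f\bigl(\operatorname{Re}(e^{iu}z)\bigr)\,\dd u .
\end{equation}
The last integrand is regular in $(u,z)\in\R\times D$, and the claim follows.

Since $c$ is also a regular function of $z\in D$, formula~\eqref{e:formula} shows
that $h$ is regular near both components of $\Gamma_1$. By symmetry, $h^{-1}$ is
regular near $\Gamma_2$. This proves statement~(i).

\section{Continuity at the equator}\label{s:continuous}

We now make no assumption on the curvature. Let $v\in T^1_1S^2$ with
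$c:=C_1(v)\neq0$. We claim that, for the standard distance on $S^1$,
\begin{equation}\label{e:close}
\operatorname{dist}\bigl(\theta(h(v)),\theta(v)\bigr)\leq\frac{I(c)}{|c|} .
\end{equation}
If $v\in\Gamma_1$, both sides vanish. Otherwise, write $v=\Xi_1(\vartheta,t,c)$ with
$0\leq t<T(c)$, so that $h(v)=\Xi_2(\vartheta,t,c)$. The vectors
$\Xi_1(\vartheta,0,c)$ and $\Xi_2(\vartheta,0,c)$ have the same longitude.
By~\eqref{e:drift}, the increments of longitude along their orbits up to time $t$
both lie between $(t-I(c))/c$ and $t/c$. This proves~\eqref{e:close}.

Let $v$ tend to $w\in\Gamma_1$. Then $C_2(h(v))=C_1(v)$ tends to $C_1(w)=\pm\rmax$.
As $C_2=r_2(\sigma)\cos\beta$, the coordinates $\sigma$ and $\beta$ of $h(v)$ tend to
those of $h(w)$. So does the longitude, by~\eqref{e:close} and because $I(c)\to0$ as
$c\to\pm\rmax$. Hence $h$ is continuous, and by symmetry so is $h^{-1}$. The proof of
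Theorem~\ref{thmA} is complete. \qed

\begin{Remark}
In~\cite[Section~8]{am}, the increment of longitude is compared with $ct/\rmax^2$,
and~\cite[Section~12]{am} shows that the error can be unbounded as $c\to\rmax$. This
is consistent with~\eqref{e:drift}, where the comparison is with $t/c$. The gap
$t/c-ct/\rmax^2$ may be large when $T(c)$ is large, but it is the same for both
metrics and so does not affect $h$.
\end{Remark}

\appendix

\section{Recovering a function from its tangent lines}\label{s:app}

Functions are known to be determined by their tangent lines under various
hypotheses, by work of Horwitz~\cite{hor} and Richardson~\cite{ric}. An account of
these results, and a proof for $C^2$ functions through Legendre duality and Baire's
theorem, can be found in~\cite[Appendix~A]{am}. The version below needs only a dense
set of slopes, and only continuity at the endpoints. Its proof rests on the classical
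fact that a curve is the envelope of its tangents.

\begin{Lemma}\label{l:tangent}
Let $f_1,f_2\colon[a,b]\to\R$ be continuous, and of class $C^2$ on $(a,b)$. Let
$Q\subset\R$ be dense, and assume that the two graphs over $(a,b)$ have the same
tangent lines with slope in $Q$. Then either $f_1=f_2$, or both functions are affine.
\end{Lemma}

\begin{proof}
For $x\in(a,b)$, the tangent line $L_j(x)$ to the graph of $f_j$ is
$\xi\mapsto f_j'(x)\xi-k_j(x)$, where $k_j(x):=xf_j'(x)-f_j(x)$. Note that
$k_j'(x)=xf_j''(x)$. Let $U_j:=\{x\in(a,b)\mid f_j''(x)\neq0\}$, and consider the
points $x\in U_1$ such that
\begin{enumerate}[(1)]
\item $f_1'(x)$ is not a critical value of $f_2'$;
\item $L_1(x)$ passes through neither $(a,f_2(a))$ nor $(b,f_2(b))$.
\end{enumerate}
These points are dense in each component of $U_1$. Indeed, $f_1'$ is a $C^1$
diffeomorphism on such a component, and the critical values of the $C^1$ function
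$f_2'$ form a null set by Sard's theorem, so (1) excludes a null set. Condition (2)
excludes at most two points of the component, because for $\xi\in\{a,b\}$ the height
of $L_1(x)$ above $\xi$ has derivative $(\xi-x)f_1''(x)\neq0$ with respect to $x$.

Fix such a point $x$. Choose $x_n\to x$ with $f_1'(x_n)\in Q\setminus\{f_1'(x)\}$,
and then $y_n\in(a,b)$ with $L_2(y_n)=L_1(x_n)$. Along a subsequence,
$y_n\to y\in[a,b]$. Since $(y_n,f_2(y_n))$ lies on $L_1(x_n)$, the point $(y,f_2(y))$
lies on $L_1(x)$. By (2), $y\in(a,b)$, and so $L_2(y)=L_1(x)$. By (1),
$f_2''(y)\neq0$. Therefore
\[
x=\frac{k_1'(x)}{f_1''(x)}
=\lim_{n\to\infty}\frac{k_1(x_n)-k_1(x)}{f_1'(x_n)-f_1'(x)}
=\lim_{n\to\infty}\frac{k_2(y_n)-k_2(y)}{f_2'(y_n)-f_2'(y)}
=\frac{k_2'(y)}{f_2''(y)}=y ,
\]
and hence $f_1(x)=f_2(x)$.

By density and symmetry, $f_1=f_2$ on the open set $U:=U_1\cup U_2$. Thus
$f_1''=f_2''$ on $U$, while both second derivatives vanish on $(a,b)\setminus U$. So
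$f_1-f_2$ is an affine function vanishing on $U$. If $U$ is non-empty, then
$f_1=f_2$. If $U$ is empty, both functions are affine.
\end{proof}

\end{document}
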